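\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ent}{\mathsf{H}}
\newcommand{\mi}{\mathsf{I}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bx}{\boxtimes}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DL}{\Delta_{\mathrm{L}}}
\newcommand{\fcc}{\ol{\chi}_f}
\DeclareMathOperator{\Aff}{Aff}

\title{The asymptotic spectrum of graphs is the Poulsen simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vrana (arXiv:1903.01857) characterized the probabilistic refinements of the
points of Zuiddam's asymptotic spectrum of graphs and deduced that the spectrum
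is a convex set. We determine this set up to affine homeomorphism: it is the
Poulsen simplex. That is, every spectral point is a mixture of extreme points in
exactly one way, and the extreme points are dense. We characterize the extreme
points by a stabilized form of Hedetniemi's identity.

We also answer Vrana's question whether all spectral points are multiplicative
under the lexicographic product. The multiplicative ones form a nowhere dense
face, and we find the exact extent of the failure for every graph. This face
nevertheless determines the Shannon capacity, so the lexicographic and the strong
product of two graphs always have the same capacity. The face is again a Poulsen
simplex, and we give a formula for a dense set of its extreme points.
\end{abstract}

\section{Introduction}

Zero-error communication over a channel with confusability graph $G$ is governed
by the Shannon capacity $\Theta(G)=\sup_n\alpha(G^{\bx n})^{1/n}$ \cite{Sha} (see
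Section~\ref{sec:prelim} for notation). Building on Strassen's theory
\cite{Str}, Zuiddam \cite{Zui} proved that
\begin{equation}\label{eq:min}
\Theta(G)=\min_{f\in\Delta}f(G).
\end{equation}
Here $\Delta$, the asymptotic spectrum of graphs, consists of the nonnegative
graph parameters $f$, called spectral points, such that
\begin{enumerate}[({S}1)]
\item $f(G\sqcup H)=f(G)+f(H)$,
\item $f(G\bx H)=f(G)f(H)$,
\item $f(H)\le f(G)$ whenever $\ol H$ has a homomorphism to $\ol G$,
\item $f(K_1)=1$.
\end{enumerate}
The classical examples are the Lov\'asz number $\vartheta$ \cite{Lov}, the
fractional Haemers bounds $\mathcal H^{\mathbb F}_f$ \cite{Bla,BC}, the
projective rank of the complement $\ol\xi_f$ \cite{CMR}, and the fractional
clique cover number $\fcc$, which is the largest spectral point.

Vrana \cite{Vra} attached to each $f\in\Delta$ its logarithmic probabilistic
refinement $F(G,P)=\log f(G,P)$. This is the exponential growth rate of $f$ on
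the subgraphs of $G^{\bx n}$ induced by the sequences of type close to $P$, and
it determines $f$ through $\log f(G)=\max_PF(G,P)$. His main result
\cite[Theorems 1.1 and 1.2]{Vra} is that $f\mapsto F$ is a bijection from
$\Delta$ onto the set of functions with the following properties, where $\ent$
is entropy, $\mi$ is mutual information and $h$ is binary entropy:
\begin{enumerate}[({P}1)]
\item $F(G,P)$ is concave in $P$;
\item $F(G\bx H,P)\le F(G,P_G)+F(H,P_H)\le F(G\bx H,P)+\mi(G:H)_P$, where
$P_G,P_H$ are the marginals of $P$;
\item $F(G\sqcup H,pP\oplus(1-p)Q)=pF(G,P)+(1-p)F(H,Q)+h(p)$;
\item $F(H,P)\le F(G,\varphi_*P)$ for every homomorphism
$\varphi:\ol H\to\ol G$.
\end{enumerate}
Averages of such functions are of the same kind, so $\Delta$ is a convex set.
Mixtures, faces and extreme points will always refer to this structure, and
$\Delta$ carries the topology of pointwise convergence.

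Convexity has since become a tool. Luchnikov, Wittebol and Zuiddam \cite{LWZ}
used it to show that the asymptotic cohomomorphism preorder is universal. Zeiss
\cite{Zei} used mixtures to refute the analogue of Hedetniemi's conjecture for
the Shannon capacity, a question of Simonyi \cite{Sim}. Vrana and Zuiddam
\cite{VZ} recovered the interpolation from a more general method, which shows
that $\Delta$ is path-connected and contractible, and Mghirbi and Douglas
\cite{MD} found a continuum of further spectral points. To our knowledge it has
remained open which convex set $\Delta$ is, what its extreme points are, and
whether a mixture determines its components. We settle these questions.

\subsection{Results}

A metrizable compact convex set is a (Choquet) simplex if each of its points is
the barycentre of exactly one probability measure on the extreme points. Poulsen
\cite{Pou} constructed a simplex with more than one point whose extreme points
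are dense. Lindenstrauss, Olsen and Sternfeld \cite{LOS} proved that there is
only one such metrizable simplex up to affine homeomorphism.

\begin{theorem}\label{thm:main}
$\Delta$ is affinely homeomorphic to the Poulsen simplex. Explicitly:
\begin{enumerate}[(i)]
\item for every $f\in\Delta$ there is a unique Borel probability measure $\mu$,
concentrated on the extreme points of $\Delta$, such that
\begin{equation}\label{eq:integral}
\log f(G,P)=\int\log g(G,P)\,d\mu(g)\qquad\text{for all }G,P;
\end{equation}
\item the extreme points are dense in $\Delta$.
\end{enumerate}
\end{theorem}

The properties of the Poulsen simplex established in \cite{LOS} therefore hold
for the spectrum.

\begin{corollary}
Every metrizable simplex is affinely homeomorphic to a closed face of $\Delta$.
The affine self-homeomorphisms of $\Delta$ act transitively on its extreme
points. The space $\Delta$ is homeomorphic to the Hilbert cube, and its set of
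extreme points to $\ell_2$.
\end{corollary}

Let $\cT$ be the set of (isomorphism classes of) nonempty vertex-transitive
graphs, and let $G\wedge H$ be the complement of the categorical product of
$\ol G$ and $\ol H$. Hedetniemi's identity for $f$ reads
$f(G\wedge H)=\min\{f(G),f(H)\}$. A stabilized version of it detects extremality.

\begin{theorem}\label{thm:extreme}
A spectral point $f$ is extreme if and only if, for all $A_1,A_2\in\cT$,
\begin{equation}\label{eq:hedetniemi}
\sup_{n\ge1,\;D\in\cT}\ \frac1n\log
\frac{f\bigl((D\bx A_1^{\bx n})\wedge(D\bx A_2^{\bx n})\bigr)}{f(D)}
=\min\{\log f(A_1),\log f(A_2)\}.
\end{equation}
It is enough to check this for edgeless $A_2$.
\end{theorem}

We deduce that all the classical examples are extreme. They also satisfy
\begin{equation}\tag{L}
f(G\circ H)=f(G)f(H)\qquad\text{for all graphs }G,H,
\end{equation}
where $\circ$ is the lexicographic product. Vrana \cite[Section 4.4]{Vra} asked
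whether (L) holds throughout $\Delta$ and noted that this would imply
$\Theta(G\circ H)=\Theta(G\bx H)$. The relation between these two capacities is
also left open by Sason \cite{Sas}. The answer to Vrana's question is negative,
yet the capacities agree. Let $\DL$ be the set of spectral points satisfying (L).

\begin{theorem}\label{thm:lex}\leavevmode
\begin{enumerate}[(i)]
\item For every $f\in\Delta$ there is an $f^\circ\in\DL$ with $f^\circ\le f$.
Consequently $\Theta(G\circ H)=\Theta(G\bx H)$ for all graphs $G,H$.
\item For every nonempty graph $G$, with $H$ ranging over nonempty graphs,
\[
\sup_{f\in\Delta,\;H}\frac{f(G)f(H)}{f(G\circ H)}=\frac{\fcc(G)}{\Theta(G)}.
\]
\item $\DL$ is a closed, nowhere dense face of $\Delta$.
\end{enumerate}
\end{theorem}

For the pentagon the supremum in (ii) is $\sqrt5/2>1$. The points that violate
(L), like the extreme points in Theorem~\ref{thm:main}(ii), are obtained from
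duality and are not explicit. Within $\DL$ the density can be made explicit. For
a random vertex $X$ of $G$ and a finite-valued random variable $W$, let
$F(G,X|W)$ be the average of $F(G,\cdot)$ over the conditional laws of $X$ given
$W$.

\begin{theorem}\label{thm:explicit}
Let $f\in\DL$ and $\beta>1$. Then
\begin{equation}\label{eq:Fbeta}
F_\beta(G,P)=\inf\bigl\{\mi(X:W)+\beta F(G,X|W)\ :\ X\text{ has law }P\bigr\}
\end{equation}
is the logarithmic probabilistic refinement of a point $f_\beta\in\DL$ which is
extreme in $\Delta$ and satisfies $f(G)\le f_\beta(G)\le f(G)^\beta$ for all $G$.
In particular, $\DL$ is a Poulsen simplex as well.
\end{theorem}

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Theorems~\ref{thm:main} and~\ref{thm:extreme} are proved in
Section~\ref{sec:simplex}. Section~\ref{sec:further} treats the classical
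spectral points and contains the proofs of Theorems~\ref{thm:lex}
and~\ref{thm:explicit}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\log$ has base $2$. We write $u\perp v$ if the
vertices $u,v$ are distinct and nonadjacent. A cohomomorphism from $H$ to $G$ is a
map of vertices that preserves $\perp$, that is, a homomorphism $\ol H\to\ol G$.
If one exists we write $H\le G$. The three products we use have vertex set
$V(G)\times V(H)$, and $(u,x)\perp(v,y)$ means
\begin{align*}
&u\perp v\ \text{ or }\ x\perp y &&\text{in }G\bx H,\\
&u\perp v\ \text{ or }\ (u=v\text{ and }x\perp y) &&\text{in }G\circ H,\\
&u\perp v\ \text{ and }\ x\perp y &&\text{in }G\wedge H.
\end{align*}
All three are associative and preserve vertex-transitivity. We have
$G\circ H\le G\bx H$. Moreover, $Z\le G\wedge H$ if and only if $Z\le G$ and
$Z\le H$. We abbreviate $\ol{K_N}\bx G$, the disjoint union of $N$ copies of $G$,
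to $NG$.

The fibres of a cohomomorphism are cliques, and so are the coordinate projections
of a clique in a strong product. The density of a subset of a finite set is its
uniform measure.

\begin{theorem}[{\cite[Theorem 1.1]{Zui}}]\label{thm:duality}
If $f(H)\le f(G)$ for all $f\in\Delta$, then $H^{\bx n}\le M_nG^{\bx n}$ for some
positive integers $M_n$ with $\log M_n=o(n)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{Vra}}]\label{lem:cover}
If $Z\in\cT$ and $S\subseteq V(Z)$ has density $\sigma>0$, then
$f(Z)\le(\sigma^{-1}\ln|V(Z)|+1)\,f(Z[S])$ for all $f\in\Delta$.
\end{lemma}

Let $T^n_P$ be the set of sequences of length $n$ and type $P$. By
\cite[Proposition 3.3]{Vra}, $F(G,\cdot)$ is continuous, $0\le F\le\ent$, the
difference $\ent-F(G,\cdot)$ is concave, and for $P$ with rational entries
\begin{equation}\label{eq:types}
F(G,P)=\lim_n\frac1n\log f\bigl(G^{\bx n}[T^n_P]\bigr),
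\end{equation}
the limit being over the $n$ for which $nP$ is integral. In particular $F(G,P)$
depends only on $P$ and the subgraph induced by its support. Writing $F(G,X)$ for
the value at the law of $X$, the two concavity properties say that
\begin{equation}\label{eq:conditioning}
F(G,X|W)\le F(G,X)\le F(G,X|W)+\mi(X:W).
\end{equation}

As in \cite{Vra22,VZ}, we use vertex-transitive graphs as coordinates. For
$A\in\cT$ put $\wh A(f)=\log f(A)$. By concavity and symmetry, $\wh A(f)$ is the
value of $F(A,\cdot)$ at the uniform distribution, so $\wh A$ is affine on
$\Delta$. The graphs in \eqref{eq:types} are vertex-transitive, so the functions
$\wh A$ separate the points of $\Delta$. Since $\Delta$ is closed in
$\prod_G[0,|V(G)|]$, the map $f\mapsto(\wh A(f))_{A\in\cT}$ identifies it with a
metrizable compact convex subset of $\mathbb R^{\cT}$. By \eqref{eq:types},
continuity in $P$ and dominated convergence, \eqref{eq:integral} holds if and only
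if $f$ is the barycentre of $\mu$.

Let $\Aff(\Delta)$ denote the space of continuous affine functions on $\Delta$.
We use the following standard facts on metrizable compact convex sets
\cite{Alf,Phe}.
\begin{enumerate}[({C}1)]
\item Every point is the barycentre of a probability measure concentrated on the
extreme points. Every element of $\Aff(\Delta)$ attains its maximum at an extreme
point.
\item If $u$ is continuous and $f$ is extreme, then
$u(f)=\sup\{c(f):c\in\Aff(\Delta),\ c\le u\}$.
\item The constants and the restrictions of continuous linear functionals span a
uniformly dense subspace of $\Aff(\Delta)$.
\end{enumerate}
The countable set
\[
\cR=\bigl\{(\wh A-\wh D)/q\ :\ A,D\in\cT,\ q\in\mathbb N_{>0}\bigr\}
\]
is a vector space over $\mathbb Q$ containing $1$, because
$\wh{A\bx B}=\wh A+\wh B$ and $\log f(\ol{K_2})=1$. By (C3) it is uniformly dense
in $\Aff(\Delta)$. Any finitely many of its elements can be written with the same
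$D$ and $q$.

\section{The simplex of spectral points}\label{sec:simplex}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:extreme}. We first
show that the product $\wedge$ gives $\Aff(\Delta)$ a Riesz interpolation
property. The step from such a property to uniqueness of representing measures is
classical \cite{Alf}, and we include it for completeness.

\begin{lemma}\label{lem:riesz}
Let $c_1,c_2,a_1,\dots,a_r\in\Aff(\Delta)$ satisfy $c_j<a_i$ everywhere, for all
$i,j$. Then there is an $e\in\cR$ with $c_j<e<a_i$ for all $i,j$.
\end{lemma}
\begin{proof}
By compactness and the density of $\cR$, there are $\epsilon>0$ and elements
$c_j'=(\wh{C_j}-\wh D)/q$ and $a_i'=(\wh{A_i}-\wh D)/q$ of $\cR$ with
$c_j<c_j'\le a_i'<a_i-\epsilon$. Then $f(C_j)\le f(A_i)$ for all $f\in\Delta$.
Theorem~\ref{thm:duality} gives $n$ and $M\le2^{\epsilon n}$ such that
$C_j^{\bx n}\le MA_i^{\bx n}$ for all $i,j$. The graph
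$Z=\bigwedge_iMA_i^{\bx n}$ is vertex-transitive and
$C_j^{\bx n}\le Z\le MA_i^{\bx n}$. Hence $e=(\wh Z-n\wh D)/(nq)$ satisfies
$c_j'\le e\le a_i'+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Existence is (C1). For uniqueness, let $u$ be the minimum of finitely many
elements of $\Aff(\Delta)$. By Lemma~\ref{lem:riesz} the countable set
$\{c\in\cR:c<u\}$ is directed upwards, so it has an increasing cofinal sequence
$(c_n)$. By (C2), $c_n\to u$ at every extreme point. If $\mu$ is concentrated on
the extreme points and has barycentre $f$, then
\[
\int u\,d\mu=\lim_n\int c_n\,d\mu=\lim_nc_n(f),
\]
which depends only on $f$. The differences of such functions $u$ form a vector
lattice that contains the constants and separates points. By the
Stone--Weierstrass theorem they are dense in $C(\Delta)$, so $f$ determines $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
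The inequality $\le$ in \eqref{eq:hedetniemi} holds for every $f$ by
monotonicity. Let $c=(\wh C-\wh{D_0})/q\in\cR$ satisfy $c<\wh{A_i}$ for $i=1,2$.
By Theorem~\ref{thm:duality},
\[
C^{\bx m}\le M_m\,D_0^{\bx m}\bx A_i^{\bx qm}\quad(i=1,2),\qquad\log M_m=o(m).
\]
Taking $D=M_mD_0^{\bx m}$ and $n=qm$, and letting $m\to\infty$, shows that the
left side of \eqref{eq:hedetniemi} is at least $c(f)$. If $f$ is extreme, then by
(C2) the supremum of these values $c(f)$ is the right side.

If $f$ is not extreme, it is the midpoint of two points $f',f''$ with
$f'(A)<f''(A)$ for some $A\in\cT$. After replacing $A$ by a power, there is an
integer $k$ with $f'(A)<k<f''(A)$. Take $A_1=A$ and $A_2=\ol{K_k}$. Each term
under the supremum in \eqref{eq:hedetniemi} is affine in the spectral point. It
is at most $\log f'(A)$ at $f'$ and at most $\log k$ at $f''$. So the supremum at
$f$ is at most $\frac12(\log f'(A)+\log k)$, which is smaller than both
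$\log f(A)$ and $\log k$.
\end{proof}

We turn to density. For $A_1,\dots,A_r\in\cT$ and a positive integer $N$, let
\begin{equation}\label{eq:Y}
Y=NA_1\wedge\dots\wedge NA_r\in\cT.
\end{equation}
A vertex $y$ of $Y$ has components $x_i(y)=(k_i(y),a_i(y))\in[N]\times V(A_i)$,
and $k_i(y)\ne k_i(y')$ implies $x_i(y)\perp x_i(y')$. The affine function
$\wh Y-\log N$ lies below every $\wh{A_i}$. We will show that, for large $N$, an
upper bound for it on all of $\Delta$ is essentially an upper bound for
$\min_i\wh{A_i}$.

Let $J$ be a clique of $Y$. Call $y\in J$ \emph{$i$-stable in $J$} if for every
$t\in[N]^r$ there is a $y'\in J$ with $x_i(y')=x_i(y)$ and $k_j(y')\ne t_j$ for
all $j\ne i$. This way of splitting a clique is in the spirit of Zhu's proof of
the fractional Hedetniemi conjecture \cite{Zhu}.

\begin{lemma}\label{lem:clique}
A clique $J$ of $Y$ has density at most $r/N$ in $V(Y)$. The set of its elements
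that are not $i$-stable for any $i$ has density at most $(r/N)^2$.
\end{lemma}
\begin{proof}
Fix $w\in J$. Every $y\in J$ has $k_i(y)=k_i(w)$ for some $i$, since otherwise
$y\perp w$. This gives the first bound.

Whether $y\in J$ is $i$-stable depends only on $x_i(y)$. If the elements of $J$
with $x_i=x$ are not $i$-stable, there is a $t$ such that each of them has
$k_j=t_j$ for some $j\ne i$. They then form at most a fraction $(r-1)/N$ of the
vertices of $Y$ with $x_i=x$. So the elements with $k_i=k_i(w)$ that are not
$i$-stable have density at most $(r-1)/N^2$. Sum over $i$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $C$ be a nonempty graph, let $0<\gamma<1$, and suppose that
$(N/r)^\gamma>2r|V(C)|$. If the graph $Y$ in \eqref{eq:Y} satisfies
$g(Y)\le Ng(C)$ for all $g\in\Delta$, then
\[
\min_if(A_i)^{1-\gamma}\le(r+1)f(C)\qquad\text{for all }f\in\Delta.
\]
\end{proposition}
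\begin{proof}
By Theorem~\ref{thm:duality} there are cohomomorphisms $\varphi$ from $Y^{\bx m}$
to $MN^mC^{\bx m}$ with $\log M=o(m)$. For a vertex $z$ of the target and
$l\in[m]$, let $J_l(z)$ be the projection of $\varphi^{-1}(z)$ to the $l$th
factor. It is a clique of $Y$. Assign to $v\in V(Y)^m$ the pattern
$\tau(v)\in\{0,\dots,r\}^m$, where $\tau_l(v)$ is the least $i$ such that $v_l$
is $i$-stable in $J_l(\varphi(v))$, and $\tau_l(v)=0$ if there is none.

By Lemma~\ref{lem:clique}, the vertices in $\varphi^{-1}(z)$ whose pattern
vanishes on a given set $L\subseteq[m]$ have density at most $(r/N)^{m+|L|}$.
Summing over $z$ and $L$, the vertices whose pattern has at least $\gamma m$
zeros have density at most
\[
MN^m|V(C)|^m\,2^m\,(r/N)^{m+\gamma m}=M\bigl(2r|V(C)|(r/N)^\gamma\bigr)^m,
\]
which tends to $0$. So for large $m$ there is a pattern $\tau$ with fewer than
$\gamma m$ zeros such that $S=\{v:\tau(v)=\tau\}$ has density at least
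$\sigma=\frac12(r+1)^{-m}$.

Partition $V(Y)$ into classes according to the differences
$k_2-k_1,\dots,k_r-k_1$ modulo $N$. In each class $k_1$ is uniformly distributed,
and two vertices of a class with different $k_1$ satisfy $\perp$. For each $l$
with $\tau_l=0$ choose a class $R_l$, and put $R_l=V(Y)$ for the other $l$. By
averaging, this can be done so that $S\cap R$ has density at least $\sigma$ in
$R=\prod_lR_l$. Define $Z=Z_1\bx\dots\bx Z_m\in\cT$ and $\pi:R\to V(Z)$ by
\[
\bigl(Z_l,\ \pi(v)_l\bigr)=
\begin{cases}
\bigl(NA_i,\ x_i(v_l)\bigr)&\text{if }\tau_l=i\ge1,\\
\bigl(\ol{K_N},\ k_1(v_l)\bigr)&\text{if }\tau_l=0.
\end{cases}
\]
All fibres of $\pi$ have the same size, so $S'=\pi(S\cap R)$ has density at least
$\sigma$ in $V(Z)$.

We claim that $\pi(v)\perp\pi(w)$ implies $\varphi(v)\perp\varphi(w)$ for
$v,w\in S\cap R$. Choose $l$ with $\pi(v)_l\perp\pi(w)_l$. If $\tau_l=0$, then
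$v_l\perp w_l$ and the claim follows. If $\tau_l=i\ge1$, stability with
$t_j=k_j(w_l)$ gives a vertex $v'$ such that
\[
\varphi(v')=\varphi(v),\qquad x_i(v'_l)=x_i(v_l)\perp x_i(w_l),\qquad
k_j(v'_l)\ne k_j(w_l)\quad(j\ne i).
\]
Thus $v'_l\perp w_l$, and therefore $\varphi(v)=\varphi(v')\perp\varphi(w)$.

Choosing one preimage in $S\cap R$ for each element of $S'$, we conclude that
$Z[S']\le MN^mC^{\bx m}$. Since $f(A_i)\ge1$, Lemma~\ref{lem:cover} gives
\[
N^m\min_if(A_i)^{(1-\gamma)m}\le f(Z)
\le\bigl(2(r+1)^m\ln|V(Z)|+1\bigr)MN^mf(C)^m.
\]
Here $\ln|V(Z)|=O(m)$. Take $m$th roots and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\mathcal U$ be a neighbourhood of $f\in\Delta$. Bounding finitely many
coordinates from above and below by rationals, we find $a_1,\dots,a_r\in\cR$ such
that $a_i(f)>0$ for all $i$ and
\[
\{g\in\Delta:a_i(g)>0\text{ for all }i\}\subseteq\mathcal U.
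\]
Write $a_i=(\wh{A_i}-\wh C)/q$, so that $f(A_i)>f(C)$. Replacing these graphs by
their $n$th powers and $q$ by $nq$, we may assume that
$\min_if(A_i)>(r+1)f(C)$. Choose $\gamma\in(0,1)$ with
$\min_if(A_i)^{1-\gamma}>(r+1)f(C)$, and then $N$ as in
Proposition~\ref{prop:key}.

The conclusion of that proposition fails, so the continuous affine function
$\wh Y-\log N-\wh C$ is positive somewhere. By (C1) it is positive at an extreme
point $g$. Then $Ng(A_i)\ge g(Y)>Ng(C)$ for all $i$, and hence $g\in\mathcal U$.
\end{proof}

As $\vartheta(C_5)=\sqrt5\ne\frac52=\fcc(C_5)$, the simplex $\Delta$ has more
than one point. The uniqueness theorem of \cite{LOS} completes the proof of
Theorem~\ref{thm:main}.

\section{Further properties}\label{sec:further}

\subsection{The classical spectral points}

\begin{proposition}
The points $\vartheta$, $\fcc$, $\ol\xi_f$ and $\mathcal H^{\mathbb F}_f$ (for
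any field $\mathbb F$) are extreme.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:extreme} with $D=K_1$, it suffices to prove
$f(A\wedge\ol{K_k})\ge\frac12\min\{f(A),k\}$ for all $A\in\cT$ and $k\ge1$. For
$\vartheta$ and $\fcc$, Hedetniemi's identity holds exactly \cite{GRSS,Zhu}.

Each of the other parameters is the infimum of $n/d$ over assignments of
$d$-dimensional subspaces $S_v$ of an $n$-dimensional space to the vertices. For
$\mathcal H^{\mathbb F}_f$ one requires that $S_v$ meet $\sum_{u\perp v}S_u$
trivially \cite{BC}. For $\ol\xi_f$ the space is $\mathbb C^n$ and $S_v$ must be
orthogonal to this sum.

Take such an assignment $(S_{a,j})$ for $A\wedge\ol{K_k}$, and let
$S'_{a,j}=S_{a,j}\cap\sum_{j'\ne j}S_{a,j'}$. For fixed $a$, complements of
$S'_{a,j}$ in $S_{a,j}$ for $j\in[k]$ are linearly independent. So for some
$j(a)$ the space $S_a=S'_{a,j(a)}$ has dimension at least $d-n/k$. This space lies
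in $\sum_{j'\ne j}S_{a,j'}$ for \emph{every} $j$. Hence
\[
S_a\subseteq S_{a,j(a)},\qquad
\sum_{a'\perp a}S_{a'}\subseteq\sum_{(a',j')\perp(a,j(a))}S_{a',j'},
\]
and the $S_a$ satisfy the defining condition for $A$. It follows that
$d/n\le1/f(A)+1/k$, which gives the required bound.
\end{proof}

\subsection{Lexicographic product}

For $f\in\Delta$ define
\[
f^\circ(G)=\inf_{H\text{ nonempty}}\frac{f(G\circ H)}{f(H)}.
\]
This is modelled on the passage from the Haemers bound to its fractional version
\cite{Bla,BC}, where $H$ is edgeless. The supermultiplicativity step below follows
the argument of Bukh and Cox; see \cite{Fri} for a related general construction.

\begin{proof}[Proof of Theorem~\ref{thm:lex}(i)]
Taking $H=K_1$ gives $f^\circ\le f$. Property (S4) is clear, and (S3) holds because
$G\le G'$ implies $G\circ H\le G'\circ H$. Directly from the definitions,
\begin{equation}\label{eq:interchange}
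(G_1\bx G_2)\circ(H_1\bx H_2)\le(G_1\circ H_1)\bx(G_2\circ H_2),
\end{equation}
so $f^\circ(G_1\bx G_2)\le f^\circ(G_1)f^\circ(G_2)$. For nonempty graphs,
associativity gives
\[
f(G_1\circ G_2\circ H)\ge f^\circ(G_1)f(G_2\circ H)\ge
f^\circ(G_1)f^\circ(G_2)f(H).
\]
Thus $f^\circ(G_1)f^\circ(G_2)\le f^\circ(G_1\circ G_2)\le f^\circ(G_1\bx G_2)$.
This proves (S2) and (L).

Since $(G_1\sqcup G_2)\circ H=(G_1\circ H)\sqcup(G_2\circ H)$, the function
$f^\circ$ is superadditive. By \eqref{eq:interchange} with one outer factor equal
to $K_1$, the quotient $f(G_i\circ H)/f(H)$ for $H=H_1\bx H_2$ is at most the
quotient for $H=H_i$. This gives subadditivity, so $f^\circ\in\DL$.

The minimum in \eqref{eq:min} may therefore be restricted to $\DL$, where the
values on $G\circ H$ and $G\bx H$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}(ii)]
The upper bound follows from $f(G)\le\fcc(G)$ and
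$f(G\circ H)\ge f^\circ(G)f(H)\ge\Theta(G)f(H)$.

For the lower bound let $\nu=|V(G)|$, fix $0<\delta\le\frac12$, and choose $N$
with $N^\delta\ge8\nu^3$. Put
\[
\rho_N=\sup_{f\in\Delta}\frac{Nf(G)}{f(G\circ\ol{K_N})}\in[1,\nu],
\]
and let $\rho_N<\rho<2\nu$. There are integers $p,q\ge1$ with
$\rho_N^q\le p<\rho^q$. Apply Theorem~\ref{thm:duality} to $(NG)^{\bx q}$ and
$p(G\circ\ol{K_N})^{\bx q}$. For arbitrarily large $m$ we obtain a cohomomorphism
from $N^mG^{\bx m}$ to $M(G\circ\ol{K_N})^{\bx m}$ with $M\le\rho^m$.

Let $S$ be its image. The fibres are cliques, so $|S|\ge N^m\fcc(G)^m$. The images
of the $N^m$ copies of $G^{\bx m}$ partition $S$ into parts of size at most
$\nu^m$, and vertices in different parts satisfy $\perp$.

Write the vertices of the target as $(c,u,i)\in[M]\times V(G)^m\times[N]^m$. Call
$(c,u,i)\in S$ \emph{crowded} if, for every $L\subseteq[m]$ with
$|L|\ge\delta m$, more than $\nu^m$ elements $(c,u,i')\in S$ have $i'=i$ outside
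$L$. By counting the choices of $L$, $c$, $u$ and $i$ outside $L$, the number of
elements of $S$ that are not crowded is at most
\[
2^m\cdot M\nu^mN^{(1-\delta)m}\cdot\nu^m\le\bigl(4\nu^3N^{1-\delta}\bigr)^m
\le(N/2)^m\le|S|/2.
\]

Suppose that $(c,u,i)$ is crowded, that $(c,u',i)\in S$, and that $u,u'$ are
adjacent in $G^{\bx m}$. Let $L=\{l:u_l\ne u'_l\}$. We claim that
$|L|<\delta m$. Otherwise some $(c,u,i')\in S$ with $i'=i$ outside $L$ lies in a
different part from $(c,u',i)$, so $(c,u,i')\perp(c,u',i)$. But these two vertices
agree outside $L$, and for $l\in L$ the pairs $(u_l,i'_l)$ and $(u'_l,i_l)$ are
adjacent in $G\circ\ol{K_N}$. This is a contradiction.

For fixed $(c,i)$, the set of $u$ for which $(c,u,i)$ is crowded thus induces a
subgraph of $G^{\bx m}$ whose closed neighbourhoods have size at most
$b=2^{h(\delta)m}\nu^{\delta m}$. Choosing an independent set greedily shows that
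this set has at most $b\,\alpha(G^{\bx m})\le b\,\Theta(G)^m$ elements. Hence
\[
\tfrac12N^m\fcc(G)^m\le\rho^mN^m\,2^{h(\delta)m}\nu^{\delta m}\,\Theta(G)^m.
\]
Letting $m\to\infty$ and $\rho\to\rho_N$ gives
$\rho_N\ge2^{-h(\delta)}\nu^{-\delta}\,\fcc(G)/\Theta(G)$. Since $\delta$ can be
arbitrarily small, the proof is complete.
\end{proof}

The next lemma is a one-sided variant of \cite[Proposition 4.4]{Vra} and uses the
same embedding.

\begin{lemma}\label{lem:chain}
For $f\in\Delta$ the following are equivalent:
\begin{enumerate}[(a)]
\item $f\in\DL$;
\item $f(A\circ B)=f(A)f(B)$ for all $A,B\in\cT$;
\item $F(G\circ H,X_1X_2)\ge F(G,X_1)+F(H,X_2|X_1)$ for all graphs $G,H$ and
jointly distributed random vertices $X_1$ of $G$ and $X_2$ of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (a) implies (b). Assume (b). By continuity it suffices to prove (c) when
the joint law $P(v,x)=P_G(v)P_v(x)$ is rational. For $n$ with $nP$ integral, let
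$A=G^{\bx n}[T^n_{P_G}]$, and let $B$ be the strong product of the graphs
$H^{\bx nP_G(v)}[T^{nP_G(v)}_{P_v}]$ over the support of $P_G$. Given a vertex
$(u,(x^v)_v)$ of $A\circ B$, write the word $x^v$ into the positions where $u$ has
the letter $v$. This defines a cohomomorphism from $A\circ B$ to
$(G\circ H)^{\bx n}[T^n_P]$. As $A,B\in\cT$, (c) follows from \eqref{eq:types}.

Finally, (c) applied to independent $X_1,X_2$ with maximizing laws gives
$f(G\circ H)\ge f(G)f(H)$. The reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}(iii)]
By Lemma~\ref{lem:chain}, $\DL$ is the common zero set of the nonnegative
continuous affine functions $\wh A+\wh B-\wh{A\circ B}$ with $A,B\in\cT$. So it is
a closed face. By (ii) with $G=C_5$ there is a point $g\notin\DL$. For any
$f\in\DL$, the open segment between $f$ and $g$ avoids the face and accumulates at
$f$. Hence $\DL$ has empty interior.
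\end{proof}

\subsection{Explicit extreme points}

Fix $f\in\DL$ and $\beta>1$. Formula \eqref{eq:Fbeta} says that
$\ent-F_\beta(G,\cdot)$ is the upper concave envelope of $\ent-\beta F(G,\cdot)$.
Envelopes of this kind are familiar in information theory from the work of
Witsenhausen and Wyner \cite{WW}.

\begin{lemma}\label{lem:fbeta}
$F_\beta$ is the logarithmic probabilistic refinement of a point
$f_\beta\in\DL$, and $F\le F_\beta\le\beta F$.
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{eq:conditioning} and $F\ge0$, and the upper
bound from taking $W$ constant. We verify (P1)--(P4).

For a fixed channel from $X$ to $W$, both terms in \eqref{eq:Fbeta} are concave in
$P$. This gives (P1). As $\ent-F_\beta$ is also concave, \eqref{eq:conditioning}
holds for $F_\beta$. For (P4), generate $W$ from $\varphi(X)$. Then
$\mi(X:W)=\mi(\varphi(X):W)$, and (P4) for $F$ applies to each conditional law.

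For (P3), let $B$ indicate whether $X$ lies in $G$ or in $H$. By (P3) for $F$, the
expression in \eqref{eq:Fbeta} for $G\sqcup H$ equals
\[
\bigl[\mi(B:W)+\beta\ent(B|W)\bigr]+
\bigl[\mi(X:W|B)+\beta F(G\sqcup H,X|BW)\bigr].
\]
The first bracket is at least $h(p)$, with equality if $W$ determines $B$. The
second has infimum $pF_\beta(G,P)+(1-p)F_\beta(H,Q)$, which can be approached by
such $W$.

For the first inequality in (P2), generate $W_1$ from $X_1$ and $W_2$ from $X_2$
by independent channels. Then
$\mi(X_1X_2:W_1W_2)\le\mi(X_1:W_1)+\mi(X_2:W_2)$, and
\[
F(G\bx H,X_1X_2|W_1W_2)\le F(G,X_1|W_1)+F(H,X_2|W_2)
\]
by (P2) and concavity of $F$. For the second, Lemma~\ref{lem:chain}(c) shows that
$\mi(X_1X_2:W)+\beta F(G\circ H,X_1X_2|W)$ is at least
\[
\bigl[\mi(X_1:W)+\beta F(G,X_1|W)\bigr]+
\bigl[\mi(X_2:W|X_1)+\beta F(H,X_2|X_1W)\bigr]
\]
for every $W$. Together with (P4) this gives
\[
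F_\beta(G\bx H,X_1X_2)\ge F_\beta(G\circ H,X_1X_2)\ge
F_\beta(G,X_1)+F_\beta(H,X_2|X_1),
\]
and $F_\beta(H,X_2|X_1)\ge F_\beta(H,X_2)-\mi(X_1:X_2)$ by
\eqref{eq:conditioning}. So $F_\beta$ comes from a spectral point $f_\beta$. The
last display and Lemma~\ref{lem:chain} show that $f_\beta\in\DL$.
\end{proof}

For $Z\in\cT$ and a distribution $Q$ on $V(Z)$, put
$\Phi_\beta(Z,Q)=\log|V(Z)|-\ent(Q)+\beta F(Z,Q)$. Then
\begin{equation}\label{eq:Phi}
\log f_\beta(Z)=\min_Q\Phi_\beta(Z,Q).
\end{equation}
Indeed, for uniform $X$ the expression in \eqref{eq:Fbeta} is the average of
$\Phi_\beta$ over the conditional laws. Conversely, it equals $\Phi_\beta(Z,Q)$
when $W$ is a uniformly random automorphism and $X$ is the image under $W$ of a
sample from $Q$. Formula \eqref{eq:Phi} also holds for $\beta=1$, where $F_1=F$ by
\eqref{eq:conditioning}.

\begin{lemma}\label{lem:fbetameet}
Let $A_1,A_2\in\cT$ and $\lambda=\min_i\log f_\beta(A_i)$. For all sufficiently
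large $N$,
\[
\log f_\beta(NA_1\wedge NA_2)\ge\log N+\lambda-2.
\]
\end{lemma}
\begin{proof}
Let $Y=NA_1\wedge NA_2$, with coordinates as in \eqref{eq:Y}. Choose a positive
integer $t$ with $(\beta-1)\log t\ge\lambda$, and put $b=t\max_i|V(A_i)|$. We
write an arbitrary distribution $Q$ on $V(Y)$ as a mixture of at most four
distributions $Q_0,\dots,Q_3$, each with $\Phi_\beta(Y,Q_j)\ge\log N+\lambda$.
This suffices by \eqref{eq:Phi}, since $F$ is concave and $\ent(Q)$ exceeds the
average of the $\ent(Q_j)$ by at most $2$.

To \emph{extract} a family of sets from a measure means to repeat the following
step as long as possible: choose a member contained in the current support, and
subtract the largest multiple of the uniform measure on it that leaves a
nonnegative measure. The support shrinks at each step, and in the end it contains
no member of the family. Parts of mass zero are ignored below.

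First extract from $Q$ the sets of $t$ vertices with pairwise distinct $k_1$ and
pairwise distinct $k_2$. Let $Q_0$ be the normalized extracted part. These sets
are independent in $Y$, so $F(Y,Q_0)\ge\log t$ by concavity. Since
$\ol{K_N}\le Y$, formula \eqref{eq:Phi} with $\beta=1$ gives
\[
\Phi_\beta(Y,Q_0)\ge\log f(Y)+(\beta-1)\log t\ge\log N+\lambda.
\]

In the remaining support take a maximal set with pairwise distinct $k_1$ and
pairwise distinct $k_2$. It has fewer than $t$ elements, and every vertex of the
support shares $k_1$ or $k_2$ with one of them. So the remainder is a sum
$\mu_1+\mu_2$, where $x_i$ takes at most $b$ values on the support of $\mu_i$.

Extract from $\mu_1$ the sets of $b$ vertices with a common $x_1$ and pairwise
distinct $k_2$. Let $Q_1$ be the normalized extracted part and $P$ its
$x_1$-marginal. The matrix of conditional probabilities $Q_1(k_2|x_1)$ has at most
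$b$ rows, row sums $1$ and entries at most $1/b$. Its column sums are therefore at
most $1$. By Birkhoff's theorem it is a convex combination of matrices of
injections $x_1\mapsto k_2$. Sampling also $a_2$ from its conditional law, we see
that $Q_1$ is an average of pushforwards of $P$ under maps
$x_1\mapsto(x_1,x_2(x_1))$ with injective $k_2$-coordinate. These maps preserve
$\perp$, so $F(Y,Q_1)\ge F(NA_1,P)$ by (P4) and (P1). Also
$\ent(Q_1)\le\ent(P)+\log|V(NA_2)|$. Hence
\[
\Phi_\beta(Y,Q_1)\ge\Phi_\beta(NA_1,P)\ge\log f_\beta(NA_1)\ge\log N+\lambda.
\]
Obtain $Q_2$ from $\mu_2$ in the same way, with the indices exchanged.

Let $Q_3$ be the normalization of what is left. On its support the pair
$(k_1,k_2)$ takes at most $2b^2$ values. Thus
$\Phi_\beta(Y,Q_3)\ge\log(N^2/(2b^2))$, which is at least $\log N+\lambda$ for
large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
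By Lemma~\ref{lem:fbeta}, $f_\beta\in\DL$ and $f\le f_\beta\le f^\beta$. Apply
Lemma~\ref{lem:fbetameet} to $A_1^{\bx n}$ and $A_2^{\bx n}$ and let
$n\to\infty$. This shows that $f_\beta$ satisfies \eqref{eq:hedetniemi}, with
edgeless graphs $D$, so it is extreme.

The closed face $\DL$ is a simplex, because its extreme points are extreme in
$\Delta$. It contains the distinct points $\vartheta$ and $\fcc$. Its extreme
points are dense, since $f_\beta\to f$ as $\beta\to1$.
\end{proof}

\end{document}
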